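# Asymptotic expansion of the Bayes risk in structured bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** In many sequential allocation problems the actions share an unknown parameter, so that each action carries information about the others. The optimal regret at a fixed parameter is well understood in such models. The minimal Bayes risk has been known sharply only when every action has a parameter of its own. For smooth parametric models with finitely many actions, we show that under non-degeneracy conditions the minimal Bayes risk over $T$ rounds is

$$\Lambda\{(\log T)^2-3\log T\log\log T\}+O(\log T).$$

The constant $\Lambda$ is the integral of an efficient variance over the surfaces on which two actions tie for first place. One policy, which does not use the prior, attains the expansion. We evaluate $\Lambda$ for linear and generalized linear bandits, semi-bandits and episodic Markov decision processes.

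## 1. Introduction

We study experiments in which one of $K$ actions is chosen in each of $T$ rounds. Every action returns an observation and a reward, whose laws are governed by a common parameter $\theta\in\mathbb R^d$. Examples include regression on a finite design and the repeated control of a Markov chain with unknown transitions. When $\theta$ has a prior distribution, dynamic programming defines an optimal policy, but that policy is rarely computable. A basic question is how much reward it loses by not knowing $\theta$.

Two criteria dominate the literature. The first is the regret at a fixed parameter. Lai and Robbins (1985) found its optimal growth for unrelated actions. Agrawal, Teneketzis and Anantharam (1989) and Graves and Lai (1997) extended their theory to a shared parameter. Further work covers Markov decision processes (Burnetas and Katehakis, 1997), linear bandits (Lattimore and Szepesvári, 2017) and general structured bandits (Combes, Magureanu and Proutiere, 2017).

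The second criterion is the Bayes risk, which goes back to Bradt, Johnson and Karlin (1956). Chernoff and Ray (1965) analysed the stopping problem that arises with one unknown mean. Lai (1987) proved that, when each action has its own free scalar parameter, the minimal Bayes risk is asymptotic to an explicit multiple of $(\log T)^2$. See Lattimore (2016) and Kaufmann (2018) for related index policies.

To our knowledge, Lai's theorem has had no counterpart for a shared parameter. General upper bounds are of order $\sqrt T$ up to logarithms (Osband, Russo and Van Roy, 2013; Russo and Van Roy, 2014). Atsidakou et al. (2023) obtained polylogarithmic upper bounds and pointed out that no instance-dependent lower bound was available for Bayesian linear bandits. The exact results of Singhvi, Zou and Bhattacharjee (2026) concern a different regime, in which the horizon is proportional to the dimension.

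This paper determines the first two terms of the minimal Bayes risk for a shared parameter. The leading constant is local: it involves only pairs of tied actions, and not the global optimization problem of Graves and Lai. The ratio of the second coefficient to the first is $-3$, whatever the number of nuisance parameters. In particular we obtain the missing lower bound for linear bandits, with a matching upper bound.

Section 2 introduces the model and the constant $\Lambda$. Section 3 states the expansion and describes the policy. Section 4 collects the conditions and three auxiliary results. Examples are given in Section 5 and limitations are discussed in Section 6. The proofs are in the Appendix.

## 2. Structured bandits and the Bayes risk

### 2.1. The model

The parameter lies in a closed convex set $\Theta\subset\mathbb R^d$ and has prior density $\pi$. The $i$th use of action $a$ returns a vector $Y_{a,i}$. Given $\theta$ these vectors are independent, and $Y_{a,i}$ has density

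$$\exp\{\eta_a(\theta)^\top y-\psi_a(\eta_a(\theta))\},\qquad \eta_a(\theta)=\phi_a(Q_a\theta),\tag{1}$$

with respect to a fixed measure. Here $Q_a$ is an orthogonal projection, so action $a$ reveals only $Q_a\theta$. The family may be curved. The reward is a known affine function of $Y_{a,i}$, and its mean is $\mu_a(\theta)$.

Write $m_a$ and $\Sigma_a$ for the mean and covariance matrix of $Y_{a,i}$, and $\dot m_a$ for the Jacobian of $m_a$. The Fisher information of action $a$ is $I_a=\dot m_a^\top\Sigma_a^{-1}\dot m_a$. The gap of action $a$ is $\Delta_a=\max_j\mu_j-\mu_a$. The ordered gaps are $0=\Delta_{(1)}\le\Delta_{(2)}\le\cdots$, with $\Delta_{(3)}=\infty$ if $K=2$.

A policy chooses each action from the past observations, and may randomize. If it uses action $a$ a total of $N_a$ times, its Bayes risk is

$$R_T=\int E_\theta\Big(\sum_a\Delta_aN_a\Big)\pi(\theta)\,d\theta .\tag{2}$$

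Let $R_T^*$ be the infimum of (2) over all policies.

### 2.2. Ties and efficient variances

At a fixed parameter the optimal regret is a multiple of $\log T$. The multiplier typically grows like $1/\Delta_{(2)}$ near a tie, so its prior mean is infinite. This suggests that near ties dominate the Bayes risk.

For $a\ne b$, let $F_{ab}$ be the set of $\theta\in\Theta$ at which the optimal actions are exactly $a$ and $b$. Put $g_{ab}=\nabla(\mu_b-\mu_a)$ and

$$V_{ab}=\sup\{2g_{ab}^\top x-x^\top I_bx:\ Q_ax=0\}.\tag{3}$$

This is the information bound for estimating $\mu_b-\mu_a$ from one observation of $b$ when everything revealed by $a$ is already known. With $dS$ denoting surface measure, define

$$\Lambda=\frac12\sum_{a\ne b}\int_{F_{ab}}\frac{V_{ab}\,\pi}{|g_{ab}|}\,dS,\tag{4}$$

where the sum runs over ordered pairs. For unrelated scalar actions, $V_{ab}$ is the variance of the reward of $b$, and (4) is the constant of Lai (1987).

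## 3. Asymptotic expansion of the Bayes risk

### 3.1. The expansion

Throughout, $\ell=\log T$ and $\Psi_T=\ell^2-3\ell\log\ell$.

**Theorem 1.** *Under Conditions 1 and 2 in Section 4.1, $R_T^*=\{\Lambda+o(1)\}\ell^2$. If Condition 3 also holds, then*

$$R_T^*=\Lambda\Psi_T+O(\ell).\tag{5}$$

*In each case the Bayes risk of the policy in Section 3.3 satisfies the same formula.*

For $v_0>0$, define $\Lambda^-(v_0)$ and $\Lambda^+(v_0)$ by replacing $V_{ab}$ in (4) with $V_{ab}1\{V_{ab}\ge v_0\}$ and $\max(V_{ab},v_0)$, respectively. Both tend to $\Lambda$ as $v_0\to0$. Under Condition 3 both equal $\Lambda$ for small $v_0$. Theorem 1 therefore follows from Theorems 2 and 3 below.

The first assertion extends to rougher priors, such as uniform ones. In case (a) of Condition 1, it is enough that $\pi$ be bounded, have support in the interior of $\Theta$, and be continuous at $S$-almost every point of each $F_{ab}$. Indeed, the risk is monotone and homogeneous in $\pi$. Such a density lies between Lipschitz functions that converge to it at its continuity points.

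### 3.2. A lower bound for all policies

**Theorem 2.** *Under Conditions 1 and 2, for each $v_0>0$ we have $R_T^*\ge\Lambda^-(v_0)\Psi_T-O(\ell)$.*

The proof works on short segments that cross $F_{ab}$ and leave $Q_a\theta$ unchanged. As in Lai (1987) and Garivier, Ménard and Stoltz (2019), it converts regret into Kullback–Leibler divergence.

Two refinements produce the second term. At gap $\delta$, put $L=\log(T\delta^2)$. The relevant alternatives lie at distance about $\delta/L$ beyond the tie, which lowers the required divergence by $2\log L$. The gap itself is unknown, which raises it by $\frac12\log L$. The latter is the dimension penalty of a marginal likelihood (Schwarz, 1978; Clarke and Barron, 1990), which Pollak (1978) exploited in sequential testing.

### 3.3. A policy that attains the bound

Let $\bar Y_a(n)$ and $\hat\mu_a(n)$ be the averages of the first $n$ observations and rewards of action $a$. For $n\le T$ put

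$$L_n=3+\log(T/n),\qquad \beta_n^2=2L_n-\log L_n,\qquad n'=n\lceil\ell^2\rceil,\qquad e_n=\ell+\sqrt{n/\ell}.$$

For an ordered pair $(a,b)$, let $\tilde\theta$ be a measurable minimizer over $\Theta$ of $|\bar Y_a(n)-m_a(\cdot)|^2+|\bar Y_b(n)-m_b(\cdot)|^2$. Let $u$ and $v$ be the vectors in Lemma 1 of Section 4.2. Define

$$Z_n^{ab}=n\big[\mu_a-\mu_b-u^\top\{\bar Y_a(n')-m_a\}-v^\top\{\bar Y_b(n)-m_b\}\big]-\beta_n\sqrt{nV_{ab}},\tag{6}$$

with all functions of the parameter evaluated at $\tilde\theta$.

**Definition 1.** Initially all actions survive. In stages $n=\lceil C_1\ell\rceil,\lceil C_1\ell\rceil+1,\ldots$, the policy does the following until the horizon is reached.

1. It plays each survivor until that action has at least $n$ observations. It then discards every survivor $j$ for which $\hat\mu_j(n)$ is more than $C_2\sqrt{\ell/n}$ below the largest such average among the survivors.
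2. If exactly two actions survive, and they can be labelled so that $\hat\mu_a(n)-\hat\mu_b(n)\ge C_3\sqrt{(\log\ell)/n}$, it plays $a$ until $a$ has at least $n'$ observations. It then discards $b$ if $Z_n^{ab}\ge C_4e_n$.

A sole survivor is played to the end.

Step 1 is successive elimination (Even-Dar, Mannor and Mansour, 2006). Step 2 samples the apparent leader heavily, which avoids the loss incurred by balanced sampling (Garivier, Kaufmann and Lattimore, 2016). The boundary $\beta_n$ has the form found by Chernoff and Ray (1965).

**Theorem 3.** *Assume Conditions 1 and 2. There are constants $C_1,\ldots,C_4$, not depending on the prior, such that for each $v_0>0$ the policy in Definition 1 has $R_T\le\Lambda^+(v_0)\Psi_T+O(\ell)$.*

## 4. Technical conditions and results

### 4.1. Technical conditions

**Condition 1.** One of the following holds.

- (a) $\Theta$ is compact, and $\pi$ is Lipschitz on $\mathbb R^d$ and vanishes outside $\Theta$. Each $\phi_a$ is smooth near $Q_a\Theta$ in the range of $Q_a$, and is one-to-one with one-to-one derivative. Its values lie in the interior of the natural parameter space, and $\Sigma_a$ is nonsingular.
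- (b) $\Theta=\mathbb R^d$ and $\pi$ is a normal density. Each $Y_{a,i}$ is $N(A_a\theta,\Sigma_a)$ with $\Sigma_a$ fixed and nonsingular, and rewards are linear in the observations.

**Condition 2.** At each $\theta\in\Theta$, $g_{ab}\ne0$ if distinct actions $a,b$ are both optimal. If distinct actions $a,b,j$ are all optimal, then $g_{ab}$ and $g_{aj}$ are linearly independent.

**Condition 3.** $V_{ab}>0$ on the closure of $F_{ab}$, for all $a\ne b$.

Condition 1 supplies uniform regularity. Condition 2 makes triple ties much rarer than simple ones. Condition 3 says that playing one of two tied actions does not by itself reveal their difference.

Below, $c$ and $C$ are positive constants that may change from line to line. They do not depend on $T$, on $\theta$ or on a competing policy, and $T$ is assumed large. Under Condition 1, Taylor expansion and compactness give the following bounds, which are immediate in case (b). For $\theta,\theta+h\in\Theta$,

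$$c|Q_ah|\le|m_a(\theta+h)-m_a(\theta)|\le C|Q_ah|,\qquad |m_a(\theta+h)-m_a(\theta)-\dot m_a(\theta)h|\le C|Q_ah|^2.\tag{7}$$

If $X$ is a linear function of $Y_{a,1}-m_a$ with variance one, then

$$\log E_\theta e^{\lambda X}\le\tfrac12\lambda^2(1+C|\lambda|),\qquad|\lambda|\le c.\tag{8}$$

For $|h|\le c$, the Kullback–Leibler divergence $D$ and the chi-squared divergence between the laws of $Y_{a,1}$ at $\theta$ and $\theta+h$ satisfy

$$D\le\tfrac12h^\top I_a(\theta)h+C|Q_ah|^3,\qquad\log(1+\chi^2)\le C|Q_ah|^2.\tag{9}$$

### 4.2. Auxiliary results

The first lemma gives the least favourable direction and the efficient influence function for a pair of actions.

**Lemma 1.** *Under Condition 1, for each pair $(a,b)$ there are bounded, smooth, Lipschitz functions $x,u,v$ of $(Q_a\theta,Q_b\theta)$ such that*

$$Q_ax=0,\qquad g_{ab}^\top x=x^\top I_bx=v^\top\Sigma_bv=V_{ab},\qquad g_{ab}=\dot m_a^\top u+\dot m_b^\top v.$$

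The second describes the prior near ties. Fix $v_0>0$. When $a$ is best and $b$ is second best, write $\bar V=\max(V_{ab},v_0)$. For $\xi\in F_{ab}$ let $\rho=\min\{1,\pi(\xi),\Delta_{(3)}(\xi)\}$. If $V_{ab}(\xi)\ge v_0$, put

$$w=x(\xi)/V_{ab}(\xi),\qquad\theta_s=\xi-sw.$$

**Lemma 2.** *Under Conditions 1 and 2 there is $s_0\in(0,1]$ such that the following statements hold, the last for all sufficiently small $\kappa>0$. Expectations are taken under the prior.*

- *(i) $\Delta_{(2)}>0$ almost surely, each $\Delta_j$ has a bounded density on $(0,s_0)$, and $E\{\Delta_{(3)}^{-1}+\max_j\Delta_j\}<\infty$.*
- *(ii) If $f\ge0$ vanishes outside $(0,s_0)$, then $E\{\bar Vf(\Delta_{(2)})\}\le\int f(s)\{2\Lambda^+(v_0)+Cs\}\,ds$.*
- *(iii) $\int_{F_{ab}}\pi\log(e/\rho)\,dS<\infty$.*
- *(iv) The map $(\xi,s)\mapsto\theta_s$ is one-to-one on the set where $\xi\in F_{ab}$, $V_{ab}(\xi)\ge v_0$, $\rho>0$ and $|s|\le2\kappa\rho$. On this set the prior has density at least*
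$$\pi(\xi)|g_{ab}(\xi)|^{-1}(1-C|s|/\rho)>0$$
*with respect to $dS\,ds$. At $\theta_s$ the two best actions are $a$ and $b$, we have $\mu_a-\mu_b=s+O(s^2)$, and all other gaps are at least $\rho/2$.*

The third is a boundary crossing bound, proved by the mixture method of Robbins and Siegmund (1970).

**Lemma 3.** *Let $X_1,X_2,\ldots$ be independent copies of a variable satisfying (8). If $C_1$ and $C'$ are large enough, then for $C_1\ell\le N\le T$ and $y\ge0$,*

$$P\Big\{\sum_{i\le n}X_i\ge\beta_n\sqrt n+yn+C'\ell\ \text{ for some }N\le n\le\min(2N,T)\Big\}\le C\,\frac{NL_N}{T}\,e^{-cy\sqrt{NL_N}}.$$

## 5. Examples

### 5.1. Linear and generalized linear bandits

Let $Y_{a,i}$ be the reward itself, drawn from a one-parameter exponential family with mean $f(x_a^\top\theta)$ and variance $\sigma^2$, where $f'>0$. Assume Condition 1. Suppose that the $x_a$ are distinct, that no three are collinear, and that no edge of their convex hull lies on a line through the origin.

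A set $F_{ab}$ can be non-empty only if $e=[x_a,x_b]$ is an edge. On it, $g_{ab}=f'\cdot(x_b-x_a)$, and $V_{ab}=\sigma^2$ because $x_a$ and $x_b$ are linearly independent. Conditions 2 and 3 hold, and

$$\Lambda=\sum_{e=[x_a,x_b]}\frac1{|e|}\int_{F_{ab}}\frac{\sigma^2}{f'}\,\pi\,dS .$$

For logistic and Poisson regression, $\sigma^2/f'=1$. For the normal linear model with prior $N(0,\tau^2I_d)$,

$$\Lambda=\frac{\sigma^2}{\tau\sqrt{2\pi}}\sum_e\frac{\gamma(e)}{|e|}.$$

Here $\gamma(e)$ is the external angle at $e$, that is, the standard Gaussian measure of its normal cone within the hyperplane orthogonal to $e$. For the actions $\{-1,1\}^d$ with $d\ge2$, this gives $\Lambda=d\sigma^2/(2\tau\sqrt{2\pi})$.

The variance $V_{ab}$ is the same as for unrelated actions. Thus playing other actions to learn about a close pair cannot improve either term of (5). This contrasts with the fixed-parameter theory, where such exploration can reduce the leading constant by an arbitrarily large factor (Lattimore and Szepesvári, 2017).

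### 5.2. Semi-bandits

Let the actions be subsets of $\{1,\ldots,d\}$ of a common size, and let the prior be normal. Action $a$ reveals independent $N(\theta_i,\sigma_i^2)$ variables for $i\in a$ and earns their sum. Three distinct zero–one vectors are never collinear, so Condition 2 holds. Moreover,

$$V_{ab}=\sum_{i\in b\setminus a}\sigma_i^2>0,\qquad|g_{ab}|^2=|a\triangle b|.$$

Hence (5) applies. Here the structure matters at leading order, since components shared with the leader cost nothing.

### 5.3. Episodic Markov decision processes

Consider $T$ episodes of fixed length, with finitely many states and controls and a known initial law of full support. Rewards are Bernoulli and, given the state and control, independent of the next state. The parameter lists the reward means and transition probabilities, separately for each step $t$, state $z$ and control $k$. These probabilities are bounded away from 0 and 1, and the prior is as in Condition 1(a).

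An action is a deterministic Markov policy. The observation is the indicator vector of the trajectory with one cell omitted, which has the form (1). The gradient of $\mu_a$ in the reward means is the occupancy vector of $a$. No such vector is a convex combination of two others, as their supports show. Thus Condition 2 holds.

On $F_{ab}$ the two policies differ at a single pair $(t,z)$, where $b$ uses control $k$, say. Let $p$ be the probability of visiting $(t,z)$. Let $q_t$ be the optimal action-value function, and put

$$G_{tzk}=q_t(z,k)-\max_{k'\ne k}q_t(z,k').$$

Let $\sigma^2_{tzk}$ be the variance of the immediate reward plus the optimal value of the next state. Then $g_{ab}=p\nabla G_{tzk}$. Only the parameters of $(t,z,k)$ enter (3), and their information is $p$ times that of one visit. Hence $V_{ab}=p\,\sigma^2_{tzk}$, which is bounded away from zero. The visit probability cancels in (4), and (5) holds with

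$$\Lambda=\frac12\sum_{t,z,k}\int_{\{G_{tzk}=0\}}\frac{\sigma_{tzk}^2\,\pi}{|\nabla G_{tzk}|}\,dS .$$

## 6. Discussions

We have shown that the first two terms of the minimal Bayes risk depend only on pairwise comparisons at ties. Everything else, including the exploration of all remaining actions, can be done at a cost of $O(\log T)$. A prior-free policy is therefore within $O(\log T)$ of the Bayes rule.

We have not identified the coefficient of $\log T$. We expect the global problem of Graves and Lai (1997) to enter at that order. Our constants depend on the model and the prior, so the expansion is not uniform in $K$ or $d$. The policy knows the horizon and enumerates the actions, and it is meant to establish attainability. Growing action sets, unknown horizons and ties that violate Condition 2 remain to be studied.

## Appendix A. Proofs

### A.1. Proof of Theorem 2

Fix a policy and let $n_T=\lceil T/4\rceil$. At a parameter where $a$ is best and $b$ is second best, define

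$$\mathcal E=\Delta_b\min(N_b,n_T)+\tfrac12\sum_{j\ne a,b}\Delta_jN_j,\qquad \mathcal M=\tfrac18T\Delta_b\,1\{N_a<n_T\}.$$

The regret minus $\mathcal E$ is non-negative and is at least $\frac12\Delta_b(T-N_a-n_T)$. If $N_a<n_T$, then $T-N_a-n_T\ge T/4$. Hence the regret is at least $\mathcal E+\mathcal M$.

Fix an ordered pair $(a,b)$ and a point $\xi$ as in Lemma 2(iv), and write $V=V_{ab}(\xi)$. Along the segment $\theta_s$, we count $\mathcal E$ where $s>0$, so that $a$ is best. We count $\mathcal M$ where $s<0$, so that $b$ is best. As the pair and $\xi$ vary, each parameter is used at most once for $\mathcal E$ and at most once for $\mathcal M$.

For $\delta>0$ put $L=\log(T\delta^2)$ and $J=[\delta/L,2\delta/L]$. Define

$$\alpha=\int_\delta^{2\delta}E_{\theta_s}\mathcal E\,ds,\qquad\zeta=\int_JE_{\theta_{-t}}\mathcal M\,dt .$$

**Lemma 4.** *There are constants $\kappa$ and $L_0$ such that, if $\delta\le\kappa\rho$ and $L\ge L_0$,*

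$$\alpha+\zeta/2\ge V(\log2)(2L-3\log L)-C(1+L\delta/\rho).$$

*Proof.* We may assume that $\alpha,\zeta\le CL$, since otherwise there is nothing to prove.

Stop the experiment when $b$ has been played $n_T$ times, or at the horizon. Let $P_s$ be the law of the stopped history at $\theta_s$. Let $\bar P$ be the mixture of $P_s$ under the density $p(s)=1/(s\log2)$ on $[\delta,2\delta]$. Let $\tilde P$ be the mixture of $P_{-t}$ with $t$ uniform on $J$.

Put $\epsilon=\tilde P(N_b<n_T)$ and $q=\bar P(N_b\ge n_T)$. By definition, $\zeta\ge cT(\delta/L)^2\epsilon$ and $\alpha\ge cT\delta^2q$. Therefore

$$\epsilon\le C\zeta L^2e^{-L},\qquad q\le CLe^{-L}.\tag{10}$$

*Divergence in terms of regret.* Action $a$ has the same law all along the segment, and $w^\top I_b(\xi)w=1/V$. For $s\in[\delta,2\delta]$ and $t\in J$, the chain rule and (9) give

$$D(P_s\|P_{-t})\le\frac{(s+t)^2}{2V}(1+C\delta)\,E_{\theta_s}\min(N_b,n_T)+C\delta^2\sum_{j\ne a,b}E_{\theta_s}N_j.$$

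We have $t\le2s/L$ and $\Delta_b\ge s(1-C\delta)$. Also $\Delta_j\ge\rho/2\ge\delta/(2\kappa)$ for $j\ne a,b$. For small $\kappa$ it follows that

$$D(P_s\|P_{-t})\le\frac{s}{2V}\,(1+C\delta+C/L)\,E_{\theta_s}\mathcal E.$$

Let $\mathcal I$ be the mutual information between $s\sim p$ and the stopped history. By convexity of the divergence,

$$D(\bar P\|\tilde P)+\mathcal I=\int D(P_s\|\tilde P)\,p(s)\,ds\le\frac{\alpha}{2V\log2}+C(1+L\delta).\tag{11}$$

*The divergence between the mixtures.* Data processing and (10) yield

$$D(\bar P\|\tilde P)\ge(1-q)\log(1/\epsilon)-\log2\ge L-2\log L-\log(1+\zeta)-C.\tag{12}$$

*The mutual information.* Let $n_0=\lceil\kappa_1L/\delta^2\rceil$, where $\kappa_1$ is a small constant. For large $L_0$ we have $n_0\le2\kappa_1L/\delta^2$ and $n_0\le n_T$. Consider the event

$$B=\{N_b<n_0,\ \ N_j\le n_0\text{ for all }j\ne a,b\}.$$

It is determined by the randomization, the observations of $a$, and the first $n_0$ observations of each other action. The Cauchy–Schwarz inequality and (9) give

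$$P_s(B)^2\le e^{Cn_0\delta^2}P_{-t}(B)\le e^{L/2}P_{-t}(B)$$

if $\kappa_1$ is small. Averaging over $t$ and using (10), we get $P_s(B)^2\le CL^3e^{-L/2}$.

For $j\ne a,b$, the mean of $N_j$ under $s\sim p$ is at most $C\alpha/(\delta\rho)$. By Markov's inequality, $N_j>n_0$ has probability at most $C\delta/\rho$. Thus

$$\bar P(N_b<n_0)\le C/L+C\delta/\rho.\tag{13}$$

Since $1=g_{ab}^\top w=\nabla\mu_b^\top w$, we have $|Q_bw|\ge c$. Let $\hat s\in[\delta,2\delta]$ minimize $|\bar Y_b(n_0)-m_b(\theta_s)|$. By (7), $E_{\theta_s}(\hat s-s)^2\le C/n_0$.

For any density $\hat p$ computed from the stopped history, $\mathcal I\ge E\log\{\hat p(s)/p(s)\}$. Take $\hat p$ to be the $N(\hat s,1/n_0)$ density if $N_b\ge n_0$, and take $\hat p=p$ otherwise. Since $p\le C/\delta$ and $n_0\delta^2\ge\kappa_1L$, (13) gives

$$\mathcal I\ge\tfrac12(\log L)\,\bar P(N_b\ge n_0)-C\ge\tfrac12\log L-C(1+L\delta/\rho).\tag{14}$$

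Combining (11), (12) and (14),

$$\alpha\ge2V(\log2)\big\{L-\tfrac32\log L-\log(1+\zeta)\big\}-C(1+L\delta/\rho).$$

The lemma follows because $\zeta/2-C\log(1+\zeta)$ is bounded below. ∎

We apply Lemma 4 to all dyadic $\delta$ with $L\ge L_0$ and $\delta\le\kappa\rho$. The intervals $[\delta,2\delta]$ have disjoint interiors. For large $L_0$, consecutive values of $\delta/L$ differ by a factor exceeding $\sqrt2$, so no point lies in more than two of the intervals $J$.

By Lemma 2(iv), the segment through $\xi$ contributes at least

$$\frac{\pi(\xi)}{|g_{ab}(\xi)|}\sum_\delta\big\{V(\log2)(2L-3\log L)-C(1+L\delta/\rho)\big\}.$$

The values of $L$ form an arithmetic progression with step $2\log2$. It covers $[0,\ell]$ except for end pieces of total length at most $C\log(e/\rho)$. Also $\sum_\delta(1+L\delta/\rho)\le C\ell$. Comparison with an integral shows that the sum is at least

$$\tfrac12V\Psi_T-C\ell\log(e/\rho).$$

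This bound also holds when the progression is empty, since then $\ell\le C\log(e/\rho)$. Integrating over $\xi$ with Lemma 2(iii), and summing over ordered pairs, completes the proof. ∎

### A.2. Proof of Theorem 3

Fix $\theta$ with a unique best action.

*Step 1: linearization.* By (8) and a union bound, there is $C_0$ such that the event

$$\mathcal G=\big\{|\bar Y_j(n)-m_j(\theta)|\le C_0\sqrt{\ell/n}\ \text{ for all }j\text{ and all }\ell\le n\le T\big\}$$

has probability at least $1-1/T$. Its complement contributes at most $\max_j\Delta_j$ to the expected regret.

Consider any ordered pair $(a,b)$, and put

$$W_n=\sum_{i\le n}v(\theta)^\top\{Y_{b,i}-m_b(\theta)\}.$$

The increments of $W_n$ have variance $V_{ab}(\theta)$. On $\mathcal G$, (7) shows that $Q_a(\tilde\theta-\theta)$ and $Q_b(\tilde\theta-\theta)$ are $O(\sqrt{\ell/n})$. By (7) and the last identity of Lemma 1, the square bracket in (6) equals

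$$(\mu_a-\mu_b)(\theta)-u(\tilde\theta)^\top\{\bar Y_a(n')-m_a(\theta)\}-v(\tilde\theta)^\top\{\bar Y_b(n)-m_b(\theta)\}+O(\ell/n).$$

The term containing $u$ is $O\{(n\ell)^{-1/2}\}$. Replacing $v(\tilde\theta)$ by $v(\theta)$ costs $O(\ell/n)$. Moreover $\sqrt{V_{ab}}=|\Sigma_b^{1/2}v|$ is Lipschitz, and $\beta_n\le C\sqrt\ell$. Hence on $\mathcal G$, whenever $n\ge\ell$ and $n'\le T$,

$$\Big|Z_n^{ab}-\Big\{n(\mu_a-\mu_b)(\theta)-W_n-\beta_n\sqrt{nV_{ab}(\theta)}\Big\}\Big|\le Ce_n,\tag{15}$$

where $C$ does not depend on $C_4$.

*Step 2: counting plays.* From now on $a$ is the best action. Take $C_2$ large. On $\mathcal G$, step 1 of the policy never discards $a$. While $a$ survives, each $j\ne a$ is discarded by stage $\nu(\Delta_j)$, where

$$\nu(y)=\lceil C\ell(1+y^{-2})\rceil\ge\lceil C_1\ell\rceil.$$

Let $\tau_j$ be the last stage at whose start both $a$ and $j$ survive. Let $U_j$ be the event that $\hat\mu_j(n)-\hat\mu_a(n)\ge C_3\sqrt{(\log\ell)/n}$ for some $\ell\le n\le T$. Let $B_j$ be the event that step 2 discards $a$ in favour of $j$. On $\mathcal G$,

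$$N_j\le\tau_j+\nu(\Delta_j)\lceil\ell^2\rceil1_{U_j}+T1_{B_j},\qquad\tau_j\le\nu(\Delta_j).\tag{16}$$

*Step 3: mistakes.* On a block $N\le n\le2N$ with $N\ge\ell$, apply Doob's inequality to the exponential of the centred reward differences, with parameter $\sqrt{(\log\ell)/N}$. For large $C_3$, this bounds the probability of the inequality defining $U_j$ on that block by $\ell^{-4}$. There are $O(\ell)$ blocks, so $P(U_j)\le C\ell^{-3}$. The middle term of (16) therefore contributes at most $C(\Delta_j+\Delta_j^{-1})$ to the expected regret.

On $\mathcal G\cap B_j$, apply (15) to the pair $(j,a)$. For some $n\ge C_1\ell$,

$$-W_n\ge\beta_n\sqrt{nV_{ja}}+n\Delta_j+(C_4-C)\ell.$$

For large $C_4$ this is impossible if $V_{ja}=0$. Otherwise divide by $\sqrt{V_{ja}}$, which is bounded, and apply Lemma 3 on the blocks starting at $N=2^k\lceil C_1\ell\rceil\le T$. We obtain

$$T\Delta_jP(\mathcal G\cap B_j)\le C\sum_NNL_N\Delta_j\,e^{-c\Delta_j\sqrt{NL_N}}.$$

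Each summand has bounded integral over $\Delta_j\in(0,\infty)$, and is at most $C/s_0$ when $\Delta_j\ge s_0$. There are $O(\ell)$ summands. By Lemma 2(i), the last term of (16) contributes $O(\ell)$ to the Bayes risk.

Let $b$ be a second-best action. For $j\ne a,b$, the first two terms of (16) contribute at most $C\ell(\Delta_j+\Delta_{(3)}^{-1})$ to the expected regret. This has prior mean $O(\ell)$.

It remains to treat $b$. Write $\Delta=\Delta_b$. If $\Delta\ge s_0$, the first two terms of (16) again contribute $O(\ell)$ to the Bayes risk. If $\Delta\le T^{-1/2}$, the regret due to $b$ is at most $T\Delta$, which contributes $O(1)$.

*Step 4: the second-best action.* Suppose that $T^{-1/2}<\Delta<s_0$. Put

$$\bar L=\max\{\log(T\Delta^2),\sqrt\ell\},\qquad n_*=\bar V\bar L/\Delta^2,\qquad n_0=\lceil n_*\rceil+\nu(\Delta_{(3)}).$$

For $n_*\le n\le T$ we have $L_n\le\bar L-\log\bar L+C$. Since $2y-\log y$ increases for $y\ge1$,

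$$\beta_n^2\le2\bar L-3\log\bar L+C.$$

Now use (15) for the pair $(a,b)$, together with the inequality $y\sqrt n\le\Delta n/2+y^2/(2\Delta)$ for $y=\beta_n\sqrt{\bar V}+C\ell^{-1/2}$. On $\mathcal G$, whenever $Z_n^{ab}$ is computed at a stage $n\ge n_0$,

$$Z_n^{ab}-C_4e_n\ge X_n-H,$$

where

$$X_n=\frac{\Delta n}2-W_n,\qquad H=\frac{\bar V(2\bar L-3\log\bar L)+C}{2\Delta}+C\ell.$$

Let $\tau$ be the first $n\ge n_0$ with $X_n\ge H$, truncated at $T$. Let $U$ be the event that $\hat\mu_a(n)-\hat\mu_b(n)<\Delta/2$ for some $n\ge n_0$. The exponential maximal inequality gives

$$P(U)\le e^{-cn_0\Delta^2}\le e^{-c\sqrt\ell}.$$

For $n\ge n_0$ we also have $C_3\sqrt{(\log\ell)/n}\le\Delta/2$. On $\mathcal G$, if $a$ and $b$ both survive such a stage's step 1, then no other action does, because $n_0\ge\nu(\Delta_{(3)})$. Hence $\tau_b\le\tau$ on $\mathcal G\setminus U$. On $\mathcal G\cap U$ we use $\tau_b\le\nu(\Delta)$, which contributes at most $C/\Delta$ to the expected regret.

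If $n_0\le T$, Wald's identity gives

$$\tfrac12\Delta E\tau=EX_\tau\le H+E\max_{i\le T}|X_i-X_{i-1}|+E(X_{n_0}-H)_+.$$

The expected maximum is $O(\ell)$ by (8). For large $T$ we have $H-\Delta n_*/2\ge y_0$, where $y_0=v_0\bar L/(4\Delta)$. Since $E(-W_{n_0}-y_0)_+\le EW_{n_0}^2/(4y_0)$,

$$E(X_{n_0}-H)_+\le C/\Delta+C\Delta\,\nu(\Delta_{(3)}).$$

Finally, $\Delta\,\nu(\Delta_{(3)})\le C\ell(1+\Delta_{(3)}^{-1})$. We conclude that

$$\Delta E(\tau_b1_{\mathcal G})\le\frac{\bar V(2\bar L-3\log\bar L)+C}{\Delta}+C\ell\big(1+\Delta_{(3)}^{-1}\big).\tag{17}$$

If $n_0>T$, then (17) follows directly from $\tau_b\le n_0$.

*Step 5: integration.* Integrate (17), and the term $C(\Delta+\Delta^{-1})$ from Step 3, over $T^{-1/2}<\Delta<s_0$. Use Lemma 2(i) and (ii), and substitute $L=\log(T\Delta^2)$. With $\bar L=\max(L,\sqrt\ell)$, the result is at most

$$\Lambda^+(v_0)\int_0^\ell(2\bar L-3\log\bar L)\,dL+C\ell\le\Lambda^+(v_0)\Psi_T+C\ell.$$

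All other contributions were shown to be $O(\ell)$. The constants $C_1,\ldots,C_4$ were chosen using only (7), (8) and Lemma 1, so they do not depend on $\pi$ or $v_0$. ∎

### A.3. Proof of Lemma 1

Let $\mathcal N$ be the orthogonal complement of $\ker Q_a\cap\ker Q_b$ in $\ker Q_a$. Since $\ker\dot m_b=\ker Q_b$, the matrix $I_b$ is positive definite on $\mathcal N$. Let $x\in\mathcal N$ solve

$$z^\top(g_{ab}-I_bx)=0\qquad\text{for all }z\in\mathcal N.$$

The equation also holds for $z\in\ker Q_a\cap\ker Q_b$, where both terms vanish. It therefore holds on all of $\ker Q_a$. Thus $x$ attains the supremum in (3), and $V_{ab}=g_{ab}^\top x=x^\top I_bx$.

Put $v=\Sigma_b^{-1}\dot m_bx$. Then $v^\top\Sigma_bv=V_{ab}$ and $\dot m_b^\top v=I_bx$. The vector $g_{ab}-I_bx$ lies in $(\ker Q_a)^\perp$, which is the range of $\dot m_a^\top$. Let $u$ be the minimum-norm solution of $\dot m_a^\top u=g_{ab}-I_bx$.

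All matrices inverted here have constant rank and depend smoothly on $(Q_a\theta,Q_b\theta)$. The remaining claims follow from compactness in case (a). In case (b) the three functions are constant. ∎

### A.4. Proof of Lemma 2

Consider case (a). By Condition 2 and compactness, there is $s_1>0$ with the following properties on a compact neighbourhood of $\Theta$. Where $\Delta_a,\Delta_b\le s_1$, the gradient $g_{ab}$ is bounded away from zero. Where also $\Delta_j\le s_1$ for a third action $j$, the vectors $g_{ab}$ and $g_{aj}$ are uniformly linearly independent.

These sets are covered by finitely many charts in which $\mu_a-\mu_b$, or both $\mu_a-\mu_b$ and $\mu_a-\mu_j$, are coordinates. This gives the first two claims of (i). It also gives, for small $s$,

$$P(\Delta_{(3)}\le s)\le Cs^2,\qquad S\{\mu_a=\mu_b,\ \Delta_a\le s,\ \Delta_j\le s\}\le Cs.\tag{18}$$

The rest of (i) and statement (iii) follow, since $\pi\log(1/\pi)$ is bounded.

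For (ii), apply the coarea formula on the region where $a$ is best and $b$ is second best. The flow of $g_{ab}/|g_{ab}|^2$ carries its level set $\{\mu_a-\mu_b=s\}$ into $\{\mu_a=\mu_b\}$. It moves points by $O(s)$ and changes surface measure by a factor $1+O(s)$. An image point falls into one of three cases.

- It lies in $F_{ab}$. Then the integrand $\bar V\pi/|g_{ab}|$ changes by $O(s)$.
- It lies outside $\Theta$. Then $\pi=O(s)$ at the original point.
- A third action is optimal there, and $\Delta_a\le Cs$. By (18), such points have surface measure $O(s)$.

Summing over ordered pairs proves (ii).

For (iv), note that $g_{ab}^\top w=1$. The map $(\xi,s)\mapsto\xi-sw(\xi)$ is therefore a local diffeomorphism at $s=0$, with Jacobian $|g_{ab}|^{-1}\{1+O(s)\}$. It is one-to-one at $s=0$ on the compact closure of $F_{ab}\cap\{V_{ab}\ge v_0\}$. Hence it is one-to-one on a neighbourhood of that set.

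The Lipschitz property and $\rho\le\pi(\xi)$ give $\pi(\theta_s)\ge\pi(\xi)(1-C|s|/\rho)$. In particular $\theta_s\in\Theta$ for small $\kappa$. The claims about the gaps follow from Taylor expansion and $\rho\le\Delta_{(3)}(\xi)$.

In case (b) all actions tie at the origin, so Condition 2 applies to every pair and triple. The tie sets lie in hyperplanes, and $g_{ab}$, $V_{ab}$ and $w$ are constant. Let $\pi_1$ be a normal density with the same mean as $\pi$ and twice its covariance matrix. For $|h|\le1$,

$$|\pi(\xi+h)-\pi(\xi)|\le C|h|\pi_1(\xi),\qquad\pi(\xi+h)\ge\pi(\xi)\{1-C|h|(1+|\xi|)\}.$$

Moreover $1+|\xi|\le C/\rho$ and $\pi\log(1/\pi)\le C\pi_1$. The preceding arguments then apply with surface measure weighted by $\pi_1$. ∎

### A.5. Proof of Lemma 3

Let $\lambda_0=3\sqrt{L_N/N}$. For large $C_1$, this lies in the range allowed in (8). Hence

$$M_n=\frac1{\lambda_0}\int_0^{\lambda_0}\exp\Big\{\lambda\sum_{i\le n}X_i-\tfrac12n\lambda^2(1+C\lambda)\Big\}\,d\lambda$$

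is a non-negative supermartingale with $M_0=1$.

Suppose that the boundary is crossed at $n\in[N,\min(2N,T)]$. Restrict the integral to $\beta_n\le\lambda\sqrt n\le\beta_n+1$. This interval lies in $[0,\lambda_0]$, and its relative length is at least $c/\sqrt{L_N}$. On it $n\lambda^2\le C\ell$, so for large $C'$ the term $\lambda C'\ell$ dominates the cubic term. The exponent is therefore at least

$$\tfrac12(\beta_n^2-1)+y\beta_n\sqrt n.$$

We have $e^{\beta_n^2/2}\ge cT/(N\sqrt{L_N})$ and $\beta_n\sqrt n\ge c\sqrt{NL_N}$. It follows that

$$M_n\ge c\,\frac{T}{NL_N}\,e^{cy\sqrt{NL_N}}.$$

Ville's inequality completes the proof. ∎
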